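\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\sub}{\subset}
\newcommand{\rarrow}{\longrightarrow}
\newcommand{\qf}[1]{\langle #1\rangle}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Div}{Div}

\newcommand{\Section}[1]{\bigskip\section{#1}\medskip}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Witt kernels of Galois extensions\\ and Sylow 2-subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

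Let $F$ be a field of characteristic different from~$2$ and $K$ be a finite separable extension of~$F$. The \emph{Witt kernel} $W(K/F)$ is the ideal in the Witt ring $W(F)$ formed by the quadratic forms that become hyperbolic over~$K$. It is an old problem to find generators of this ideal. By Springer's theorem it is zero when $[K:F]$ is odd, and for $K=F(\sqrt u)$ it is generated by the form $\qf{1,-u}$.

Elman, Lam, and Wadsworth~\cite{ELW} proved that the Witt kernel of a biquadratic extension is generated by the kernels of its quadratic subextensions. For triquadratic extensions this is false, as was shown by Elman, Lam, Tignol, and Wadsworth~\cite{ELTW}; see also~\cite{STW}. Extensions of degree~$4$ were treated by Lam, Leep, and Tignol~\cite{LLT} and by Sivatski~\cite{Siv}, who also described the intersections of the kernel with the powers $I^nF$ of the fundamental ideal for a non-real field~$F$. We know of no description in the literature for cyclic or dihedral extensions of degree~$8$ or more.

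There is one evident way to produce elements of $W(K/F)$. Let $E\supset F$ be a subfield of the Galois closure of~$K$ and $u\in E^*$ be an element that becomes a square in $K\ot_FE$. Then the Scharlau transfer $\Tr_{E/F}$, taken with respect to the trace, sends any multiple of $\qf{1,-u}$ to a form hyperbolic over~$K$. For $n\ge1$ we put
$$
 D^n(K/F)=\sum\nolimits_{(E,u)}\Tr_{E/F}\bigl(\qf{1,-u}\,I^{n-1}E\bigr)\ \sub\ I^nF\cap W(K/F).
$$
For a multiquadratic extension, $D^1(K/F)$ is the ideal studied in~\cite{ELW,ELTW}. In this paper we find all the Galois groups for which the Witt kernel always consists of these evident elements. The Klein four-group is counted among the dihedral groups.

\begin{theorem}\label{main}
Let $G$ be a finite group.

\textup{(i)} If the Sylow $2$-subgroups of\/ $G$ are cyclic or dihedral, then for any Galois extension $L/F$ with the group~$G$, in characteristic different from~$2$, one has $I^nF\cap W(L/F)=D^n(L/F)$ for all $n\ge1$. In particular, $W(L/F)=D^1(L/F)$.

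\textup{(ii)} For any other group $G$ there exist a field $F$ finitely generated over\/~$\C$, a Galois extension $L/F$ with the group~$G$, and a $2$-fold Pfister form over~$F$ which is hyperbolic over~$L$ but does not belong to $D^1(L/F)$.
\end{theorem}

Besides the cyclic and dihedral groups, part~(i) applies to the symmetric groups of degree at most~$5$, the alternating groups of degree at most~$7$, and the groups $\mathrm{PSL}_2(q)$ and $\mathrm{PGL}_2(q)$ for odd~$q$. At most two subfields~$E$ are needed (Corollary~\ref{explicit}). For the groups in part~(ii) we do not propose another set of generators.

The theorem is the combination of two results. One is a criterion valid for all finite separable extensions, and the other concerns integral representations. Let $\ell$ be a prime and $X$ be a nonempty finite $G$-set. An \'etale algebra $K/F$ is said to be \emph{of type} $(G,X)$ if it is the algebra of $G$-equivariant maps $X\rarrow L$ for a Galois extension $L/F$ with the group~$G$. Thus $K=L$ for $X=G$, and $K=L^H$ for $X=G/H$. The definitions of $W(K/F)$ and $D^n(K/F)$ make sense for such algebras, with $E$ running over the fields between $F$ and~$L$.

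Identify $\Z[X]$ with the module of functions $X\rarrow\Z$, and let $M_X\sub\Z[X]$ consist of the functions that are constant modulo~$\ell$. We call the pair $(G,X)$ \emph{$\ell$-admissible} if for a Sylow $\ell$-subgroup $S\sub G$ there is an exact sequence
\begin{equation}\label{adm}
 0\rarrow\Z_\ell\ot M_X\rarrow P\rarrow P'\rarrow0,
\end{equation}
where $P$ and $P'$ are permutation lattices over $\Z_\ell[S]$.

\begin{theorem}\label{criterion}
The following conditions on a pair $(G,X)$ are equivalent.

\textup{(a)} The pair is $2$-admissible.

\textup{(b)} One has $I^nF\cap W(K/F)=D^n(K/F)$ for all $n\ge1$ and all \'etale algebras $K/F$ of type $(G,X)$ in characteristic different from~$2$.

\textup{(c)} For any field $F$ finitely generated over\/ $\C$ and any \'etale algebra $K/F$ of type $(G,X)$, all the $2$-fold Pfister forms in $W(K/F)$ belong to $D^1(K/F)$.
\end{theorem}

\begin{proposition}\label{groups}
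The pair $(G,G)$ is $\ell$-admissible if and only if the Sylow $\ell$-subgroups of\/~$G$ are cyclic, or $\ell=2$ and they are dihedral.
\end{proposition}

The method of computing cohomological kernels from exact sequences of permutation modules and the vanishing of Bockstein homomorphisms is due to Positselski~\cite{Pos}. He found these kernels for cyclic, biquadratic, and dihedral extensions. Section~1 is a variant of his method, and the sequences in Lemma~\ref{resolutions} correspond to his exact quadruples. For other extensions, the method was developed in~\cite{JS,Sch}. The proof of the converse relies on the theory of tori of Colliot-Th\'el\`ene and Sansuc~\cite{CS1,CS2}. Proposition~\ref{groups} is an analogue of the theorem of Endo and Miyata~\cite{EM} on the augmentation ideal; related lattices are studied in~\cite{HKO}.

We also compute the image of the transfer map $\Tr_{K/F}$ for admissible pairs (Theorem~\ref{witt}), an ideal studied by Leep and Wadsworth~\cite{LW}, and prove the cohomological counterpart of Theorem~\ref{main} for all primes (Corollary~\ref{allprimes}).

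\Section{Permutation Lattices and Galois Cohomology}

Fix a prime~$\ell$, a field $F$ of characteristic different from~$\ell$, a Galois extension $L/F$ with the group~$G$, and the \'etale algebra $K$ corresponding to a $G$-set~$X$. We write $M=M_X$ and denote by $\pi\colon M\rarrow\Z/\ell$ the map assigning to a function its value modulo~$\ell$.

A character $\chi\colon H\rarrow\Z/\ell$ of a subgroup $H\sub G$ will be called \emph{$X$-trivial} if it vanishes on the stabilizers $H_x$ of all the points $x\in X$. Putting $E=L^H$, this means that the class $\chi\in H^1(E,\Z/\ell)$ vanishes over $K\ot_FE$. For $\ell=2$ such pairs $(H,\chi)$ are the pairs $(E,u)$ from the introduction, with $u$ taken modulo squares.

Let $\Z_\ell(n)$ and $\Z/\ell(n)$ be the cyclotomic modules. Cohomology with coefficients in finitely generated $\Z_\ell$-modules is the continuous one~\cite{Tate}. We will use the following part of the norm residue theorem~\cite{V1,V2}: for any field $E$ of characteristic different from~$\ell$, the group $H^n(E,\Z/\ell(n))$ is generated by cup products of Kummer classes.

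\begin{lemma}\label{bock}
For any permutation lattice $P$ over $\Z_\ell[G]$ and any $n\ge0$, the map $H^n(F,P(n))\rarrow H^n(F,P/\ell(n))$ is surjective and the group $H^{n+1}(F,P(n))$ has no $\ell$-torsion.
\end{lemma}

\begin{proof}
Shapiro's lemma reduces the first assertion to the case $P=\Z_\ell$, where it holds because Kummer classes lift to $H^1(F,\Z_\ell(1))$. The second assertion follows by the long exact sequence.
\end{proof}

When a sequence~\eqref{adm} is given, we write $P'=\bigoplus_i\Z_\ell[S/H_i]$ and $E_i=L^{H_i}$.

\begin{proposition}\label{kernel}
Suppose that the pair $(G,X)$ is $\ell$-admissible. Then there are $X$-trivial characters $\chi_i\colon H_i\rarrow\Z/\ell$ such that for every $n\ge1$ the kernel of the map $H^n(F,\Z/\ell(n-1))\rarrow H^n(K,\Z/\ell(n-1))$ is equal to
$$
 \sum\nolimits_i\cor_{E_i/F}\bigl(\chi_i\cup H^{n-1}(E_i,\Z/\ell(n-1))\bigr).
$$
\end{proposition}

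\begin{proof}
Put $M_\ell=\Z_\ell\ot M$. The class of~\eqref{adm} in $\Ext^1_{\Z_\ell[S]}(P',M_\ell)=\bigoplus_iH^1(H_i,M_\ell)$ has certain components~$m_i$. Set $\chi_i=\pi(m_i)$. The image of $\chi_i$ in $H^1(H_i,(\Z/\ell)[X])$ is zero, because it is the reduction of the image of~$m_i$ in $H^1(H_i,\Z_\ell[X])=0$. By Shapiro's lemma, this says that $\chi_i$ is $X$-trivial. Hence the displayed sum lies in the kernel, by the base change formula.

Since $[L^S:F]$ is prime to~$\ell$, it suffices to prove the opposite inclusion when $G=S$. Put $C=\Z[X]/M$. Reduction modulo~$\ell$ maps the first of the exact sequences
\begin{gather*}
 0\rarrow M_\ell\rarrow\Z_\ell[X]\rarrow C\rarrow0,\\
 0\rarrow\Z/\ell\rarrow(\Z/\ell)[X]\rarrow C\rarrow0
\end{gather*}
to the second one, acting by $\pi$ on the left and by the identity on the right. Any class $\alpha$ in the kernel is the coboundary, for the second sequence, of a class $\xi\in H^{n-1}(F,C(n-1))$. Therefore $\alpha=\pi(\eta)$, where $\eta\in H^n(F,M_\ell(n-1))$ is the coboundary of~$\xi$ for the first sequence.

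We have $\ell\xi=0$, so $\ell\eta=0$. By Lemma~\ref{bock}, the image of~$\eta$ in $H^n(F,P(n-1))$ vanishes. Thus $\eta$ is the coboundary, for the sequence~\eqref{adm}, of an element
$$
 (y_i)\in H^{n-1}(F,P'(n-1))=\bigoplus\nolimits_iH^{n-1}(E_i,\Z_\ell(n-1)).
$$
In other words, $\eta=\pm\sum_i\cor_{E_i/F}(m_i\cup y_i)$. It remains to apply~$\pi$.
\end{proof}

Denote by $\Lambda_X\sub\Z[X]$ the submodule of elements whose sum of coefficients is divisible by~$\ell$. The standard pairing on $\Z[X]$, divided by~$\ell$, makes the lattices $M_X$ and $\Lambda_X$ dual to each other. Permutation lattices being self-dual, a sequence~\eqref{adm} is the same thing as an exact sequence
\begin{equation}\label{dual}
 0\rarrow P'\rarrow P\rarrow\Z_\ell\ot\Lambda_X\rarrow0.
\end{equation}

\begin{proposition}\label{image}
Suppose that the pair $(G,X)$ is $\ell$-admissible. Let $n\ge0$, and let $\beta\in H^n(F,\Z/\ell(n))$ be a class such that $\chi\cup\beta=0$ over $L^H$ for all the $X$-trivial characters $\chi\colon H\rarrow\Z/\ell$. Then $\beta\in\cor_{K/F}H^n(K,\Z/\ell(n))$.
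\end{proposition}

\begin{proof}
Again we may assume that $G=S$. Put $\Lambda=\Z_\ell\ot\Lambda_X$. All the elements $\ell x$, where $x\in X$, have the same image $v$ in $\Lambda/\ell$, so $v$ is invariant. Its coboundary $\partial v\in H^1(S,P'/\ell)$ for the reduction of~\eqref{dual} modulo~$\ell$ is a collection of characters $\chi'_i\colon H_i\rarrow\Z/\ell$. Since $H^1(S_x,P')=0$, the element $\ell x$ lifts to an $S_x$-invariant element of~$P$. Therefore $\partial v$ vanishes on every subgroup~$S_x$, and the characters $\chi'_i$ are $X$-trivial.

Our assumption now gives $\partial(v\cup\beta)=0$. So $v\cup\beta$ comes from $H^n(F,P/\ell(n))$, and by Lemma~\ref{bock} it lifts to $H^n(F,\Lambda(n))$. There is a morphism from the first of the exact sequences
$$
 0\rarrow\Lambda\rarrow\Z_\ell[X]\rarrow\Z/\ell\rarrow0,
 \qquad
 0\rarrow\Lambda\overset{\ell}\rarrow\Lambda\rarrow\Lambda/\ell\rarrow0
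$$
to the second one, whose components are the identity, the multiplication by~$\ell$, and the map $1\mapsto v$. It follows that the coboundary of~$\beta$ for the first sequence is zero. Hence $\beta$ comes from $H^n(F,\Z_\ell[X](n))=H^n(K,\Z_\ell(n))$.
\end{proof}

\Section{From Galois Cohomology to Witt Rings}

In this section $\ell=2$, and we abbreviate $H^n(E,\Z/2)$ to $H^n(E)$. The following known facts will be used; a general reference is~\cite{EKM}.

By~\cite{OVV,V1}, there are isomorphisms $e_n\colon I^nE/I^{n+1}E\rarrow H^n(E)$, compatible with products and field extensions, for which $e_1\qf{1,-u}=(u)$. The intersection of all the ideals $I^nE$ is zero by the Arason--Pfister theorem. The transfer maps preserve the ideals~$I^n$, and $e_n$ transforms them into corestrictions. They are transitive and satisfy the base change and projection formulas. Finally, for a separable extension $E/F$ of odd degree there is an element $c\in E^*$ with $\Tr_{E/F}\qf c=1$ in $W(F)$.

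The filtration by the ideals $I^n$ is infinite for a real field. The next two lemmas take care of its tail.

\begin{lemma}\label{tail}
Let $E$ be a finitely generated field of characteristic different from~$2$. Then the multiplication by~$2$ maps $I^mE$ bijectively onto $I^{m+1}E$ for all large~$m$.
\end{lemma}

\begin{proof}
This is well known. The field $E'=E(\sqrt{-1})$ has finite cohomological $2$-dimension, so $H^m(E')=0$ and $I^mE'=0$ for large~$m$. Assume that $E'\ne E$. An anisotropic $(m+1)$-fold Pfister form over~$E$ is hyperbolic over~$E'$, and is therefore the product of $\qf{1,1}$ with an $m$-fold Pfister form. This proves surjectivity. The kernel of the multiplication by $(-1)$ on $H^m(E)$ is $\cor_{E'/E}H^m(E')=0$. So an element of $I^mE$ annihilated by~$2$ lies in all the powers of $IE$.
\end{proof}

\begin{lemma}\label{unit}
Assume that $G$ is a $2$-group. Then for some $s\ge0$ there is an equality
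$$
 2^s=\theta+\Tr_{K/F}(\varphi)
$$
in $W(F)$, where $\varphi\in W(K)$ and $\theta$ is a sum of elements $\Tr_{E/F}(\qf{1,-u}\psi)$ such that $[L:E]=2$, the element $u$ is a square in $K\ot_FE$, and $\psi\in W(E)$.
\end{lemma}

\begin{proof}
The elements of the form $\theta+\Tr_{K/F}(\varphi)$ constitute an ideal $J(F)\sub W(F)$. There is a similar ideal $J(F')$ for the algebra $K\ot_FF'$ over any intermediate field~$F'$, and $\Tr_{F'/F}J(F')\sub J(F)$. If $G$ has a fixed point in~$X$, then $F$ is a direct factor of~$K$ and $1\in J(F)$.

Otherwise, we argue by induction on the order of~$G$. For any quadratic subextension $F(\sqrt a)\sub L$ we have $\qf{1,a}=\Tr_{F(\sqrt a)/F}\qf2$. By the induction hypothesis, the product of $\qf{1,a}$ with a power of~$2$ belongs to $J(F)$. If $G$ is not cyclic, then $L$ contains a biquadratic extension $F(\sqrt a,\sqrt b)$, and we use the identity
$$
 2=\qf{1,a}+\qf{1,b}+\qf{1,ab}-\qf{1,a}\qf{1,b}.
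$$
If $G$ is cyclic, we write $2=\qf{1,a}+\qf{1,-a}$. For $|G|=2$ the form $\qf{1,-a}$ lies in $J(F)$ by definition. For $|G|\ge4$ the field $F(\sqrt a)$ is contained in a cyclic quartic extension, so $a$ is a sum of two squares and $2\qf{1,-a}=0$.
\end{proof}

\begin{theorem}\label{witt}
Let $K/F$ be an \'etale algebra of a $2$-admissible type $(G,X)$.

\textup{(i)} One has $I^nF\cap W(K/F)=D^n(K/F)$ for all $n\ge1$. In the sum defining $D^n(K/F)$ it suffices to take the fields $E=E_i$ and the fixed fields of the involutions in~$S$.

\textup{(ii)} For any $n\ge0$, the ideal\/ $\Tr_{K/F}(I^nK)$ consists of all the classes $q\in I^nF$ such that $\qf{1,-u}\,q_E=0$ whenever $F\sub E\sub L$ and $u\in E^*$ is a square in $K\ot_FE$.
\end{theorem}

\begin{proof}
In both parts one inclusion follows from the base change and projection formulas. To prove the other one, we make two reductions. First, we have $q=\Tr_{F'/F}(\qf c\,q_{F'})$ for $F'=L^S$ and a suitable $c\in F'$, so we may assume that $G=S$. Second, the extension $L/F$, a presentation of~$q$ as an element of~$I^nF$, and the finitely many equations imposed on~$q$ are all defined over a finitely generated subfield. So we may assume that $F$ is finitely generated. Choose $N\ge n$ so that the conclusion of Lemma~\ref{tail} holds for all $m\ge N$ and all the fields between $F$ and~$L$. Take $s$, $\theta$, and $\varphi$ from Lemma~\ref{unit}.

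(i) Let $q\in I^mF\cap W(K/F)$, where $m\ge n$. By Proposition~\ref{kernel}, there are classes $\psi_i\in I^{m-1}E_i$ such that
$$
 e_m(q)=\sum\nolimits_i\cor_{E_i/F}\bigl((u_i)\cup e_{m-1}(\psi_i)\bigr),
$$
where $(u_i)=\chi_i$. Then $q-\sum_i\Tr_{E_i/F}(\qf{1,-u_i}\psi_i)$ belongs to $I^{m+1}F\cap W(K/F)$. After finitely many such steps we are left with a class $q\in I^{N+s}F\cap W(K/F)$. By Lemma~\ref{tail}, it has the form $q=2^sq'$, where $q'\in I^NF$ and $q'_K=0$. Hence
$$
 q=\theta q'+\Tr_{K/F}(\varphi\,q'_K)=\theta q',
$$
and by the projection formula $\theta q'$ is a sum of transfers of the required kind.

(ii) Let $q\in I^mF$ satisfy the stated conditions. Then $e_m(q)$ satisfies the assumption of Proposition~\ref{image}. Subtracting an element of $\Tr_{K/F}(I^mK)$, we move $q$ to $I^{m+1}F$ and preserve the conditions. Thus we may assume that $q=2^sq'$ with $q'\in I^NF$. By Lemma~\ref{tail}, the class $q'$ satisfies the same conditions. Therefore $\theta q'=0$ and $q=\Tr_{K/F}(\varphi\,q'_K)$.
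\end{proof}

This proves the implication (a)$\Rightarrow$(b) in Theorem~\ref{criterion}. The implication (b)$\Rightarrow$(c) is obvious.

\Section{Generic Counterexamples}

Here $\ell$ is again an arbitrary prime. A $G$-lattice $Q$ is called \emph{coflasque} if $H^1(H,Q)=0$ for all the subgroups $H\sub G$. Equivalently, every extension of a permutation lattice by~$Q$ splits. By~\cite[Lemma~0.6]{CS1}, any $G$-lattice embeds into a coflasque lattice with a permutation quotient, and also into a permutation lattice with the quotient dual to a coflasque one. Choose exact sequences
$$
 0\rarrow M\rarrow M'\rarrow P_0\rarrow0,\qquad
 0\rarrow M'\rarrow P_1\rarrow Q^*\rarrow0,
$$
where $M'$ and $Q$ are coflasque, $P_0$ and $P_1$ are permutation lattices, and the star denotes the dual lattice.

Put $k=\C(t)$. By the Riemann existence theorem, there is a Galois extension $L_0/k$ with the group~$G$. So every $G$-lattice is the cocharacter lattice of a torus over~$k$. We will need the tori $T=M\ot\Gm$, \ $T'=M'\ot\Gm$, and $U=Q^*\ot\Gm$. For a regular field extension $F/k$, we let $L=L_0\ot_kF$ and denote by $K/F$ the corresponding algebra of type $(G,X)$.

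The multiplication by $\ell$ embeds $\Z[X]$ into~$M$ with the quotient $\Z/\ell$. This gives an exact sequence
\begin{equation}\label{isog}
 1\rarrow\mu_\ell\rarrow\Z[X]\ot\Gm\rarrow T\rarrow1,
\end{equation}
where $\mu_\ell$ is embedded diagonally. By Hilbert's Theorem~90, its connecting homomorphism identifies $H^1(F,T)$ with the kernel of the map $H^2(F,\mu_\ell)\rarrow H^2(K,\mu_\ell)$. Let $d(F)$ be the subgroup of this kernel generated by the classes $\cor_{E/F}(\chi\cup(x))$, where $\chi\colon H\rarrow\Z/\ell$ is $X$-trivial, $E=L^H$, and $x\in E^*$.

\begin{lemma}\label{dec}
The map $H^1(F,T)\rarrow H^1(F,T')$ is surjective and annihilates $d(F)$.
\end{lemma}

\begin{proof}
The map is surjective because $H^1(F,P_0\ot\Gm)=0$. The obstruction to lifting a character $\chi\in H^1(H,\Z/\ell)$ to $H^1(H,M)$ lies in $H^2(H,\Z[X])$. This group is the direct sum of the character groups of the stabilizers~$H_x$, taken over the orbits, and the obstruction is the collection of the restrictions of~$\chi$. So an $X$-trivial character has the form $\chi=\pi(m)$ with $m\in H^1(H,M)$.

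The inclusion $M\sub\Z[X]$ induces a morphism from the Kummer sequence
$$
 1\rarrow M\ot\mu_\ell\rarrow T\overset{\ell}\rarrow T\rarrow1
$$
to~\eqref{isog}, equal to $\pi$ on the left and to the identity on the right. Consequently, the element $\cor_{E/F}(m\cup x)\in H^1(F,T)$ corresponds to $\pm\cor_{E/F}(\chi\cup(x))$. It vanishes in $H^1(F,T')$, since $H^1(H,M')=0$.
\end{proof}

The next two lemmas are standard arguments in the style of~\cite{CS1,CS2}. We give the proofs in the form we need.

\begin{lemma}\label{generic}
If the pair $(G,X)$ is not $\ell$-admissible, then $H^1(k(U),T')\ne0$.
\end{lemma}

\begin{proof}
If this group is zero, then the $T'$-torsor $P_1\ot\Gm\rarrow U$ has a section over a dense open subset $V\sub U$. Pulling back characters along the section, we obtain a $G$-homomorphism $P_1^*\rarrow L_0[V]^*/L_0^*$ extending the natural embedding of the character lattice $Q$ of~$U$. Since $U$ is split over~$L_0$, there is an exact sequence
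$$
 0\rarrow Q\rarrow L_0[V]^*/L_0^*\rarrow\Delta\rarrow0,
$$
where $\Delta$ is the permutation lattice of divisors on $U_{L_0}$ supported outside of $V_{L_0}$. As $Q$ is coflasque, this sequence splits. Hence the embedding $Q\rarrow P_1^*$ splits too, and $M'$ is a direct summand of~$P_1$.

The lattices $\Z_\ell[S/H]$ are indecomposable for an $\ell$-group~$S$. By the Krull--Schmidt theorem, a direct summand of a permutation lattice over $\Z_\ell[S]$ is therefore a permutation lattice. So the sequence $M\rarrow M'\rarrow P_0$, tensored with~$\Z_\ell$, has the form~\eqref{adm}.
\end{proof}

\begin{lemma}\label{grass}
Let $A$ be a central simple algebra of exponent~$2$ and degree greater than~$2$ over a field $F_1$ of characteristic zero. Let $Y$ be the variety of right ideals of reduced dimension~$2$ in~$A$. Then the map $H^1(F_1,\Theta)\rarrow H^1(F_1(Y),\Theta)$ is injective for every torus\/~$\Theta$ over~$F_1$.
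\end{lemma}

\begin{proof}
Let $\Omega$ be an algebraic closure of~$F_1$. The variety $Y_\Omega$ is a Grassmannian of planes. Its Pl\"ucker embedding descends to a morphism from~$Y$ to the Severi--Brauer variety of the algebra $\lambda^2A$, which is Brauer equivalent to $A\ot A$ (see~\cite[\S3]{KMRT}) and so is split. Hence there is a line bundle $\mathcal L$ on~$Y$ generating the infinite cyclic Picard group of~$Y_\Omega$.

Let $\Sigma$ be the multiplicative group of nonzero rational sections of all the integral powers of~$\mathcal L$ over~$Y_\Omega$. Taking divisors gives an exact sequence of Galois modules
$$
 1\rarrow\Omega^*\rarrow\Sigma\rarrow\Div(Y_\Omega)\rarrow0.
$$
The last term is a permutation module, so the sequence splits by Hilbert's Theorem~90. Restricting a splitting, we get an equivariant retraction $\Omega(Y)^*\rarrow\Omega^*$.

Suppose that a $\Theta$-torsor $Z$ has a point over $F_1(Y)$. Evaluation at this point, followed by the retraction, is an equivariant homomorphism $\Omega[Z]^*\rarrow\Omega^*$ identical on constants. Since $Z_\Omega$ is isomorphic to a split torus, any homomorphism $\Omega[Z]^*\rarrow\Omega^*$ identical on constants is the evaluation at a unique point of $Z(\Omega)$. In our case this point is Galois invariant, so the torsor is trivial.
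\end{proof}

\begin{proposition}\label{counter}
Assume that the pair $(G,X)$ is not $\ell$-admissible. Then there are a finitely generated regular extension $F/k$ and a class $\alpha\in H^2(F,\mu_\ell)$ which vanishes over~$K$ and does not belong to $d(F)$. For $\ell=2$ one can choose $\alpha$ to be the class of a quaternion algebra.
\end{proposition}

\begin{proof}
By Lemmas~\ref{dec} and~\ref{generic}, over the field $F_1=k(U)$ there is a class $\alpha\in H^1(F_1,T)$ with a nonzero image in $H^1(F_1,T')$, and such a class is not in $d(F_1)$. For $\ell=2$, represent $\alpha$ by an algebra $A$ of degree greater than~$2$ and put $F=F_1(Y)$, where $Y$ is as in Lemma~\ref{grass}. Over~$F$ the index of~$A$ divides~$2$, while the image of~$\alpha$ in $H^1(F,T')$ is still nonzero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criterion}]
It remains to show that (c) fails for a pair which is not $2$-admissible. Take $F$ and $\alpha$ from Proposition~\ref{counter}, and let $q$ be the norm form of the quaternion algebra representing~$\alpha$. It is a $2$-fold Pfister form hyperbolic over~$K$, and $e_2(q)=\alpha$.

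Suppose that $q\in D^1(K/F)$. Then $q=q_0+q_1$, where $q_1\in D^2(K/F)$ and $q_0$ is a sum of forms $\Tr_{E/F}\qf{1,-u}$. The pairs $(E,u)$, with $u$ taken modulo squares, correspond to characters of subgroups of~$G$, so they are defined over~$k$. Hence $q_0$ comes from an even-dimensional form over~$k$. Its discriminant is trivial over~$F$, because $q_0=q-q_1\in I^2F$, and therefore it is trivial over~$k$. But $I^2k=0$ by Tsen's theorem. Thus $q=q_1$ and $\alpha=e_2(q_1)\in d(F)$, a contradiction.
\end{proof}

\Section{Admissible Groups}

In this section we prove Proposition~\ref{groups}, working with sequences of the form~\eqref{dual}. Notice that for any subgroup $B\sub G$ the $B$-lattice $M_G$ is the direct sum of $M_B$ and a free module. Indeed, $G$ is a union of copies of~$B$; the restriction of functions to one copy has a free kernel and is split by repeating a function on all the copies. Dually, $\Lambda_G$ is the direct sum of $\Lambda_B$ and a free $\Z[B]$-module.

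\begin{lemma}\label{resolutions}
Let $S$ be an $\ell$-group. The pair $(S,X)$ is $\ell$-admissible in each of the following cases:

\textup{(a)} $S$ is cyclic and $X=S$;

\textup{(b)} $\ell=2$, the group $S$ is dihedral, and $X=S$;

\textup{(c)} $\ell=2$, the group $S$ is dihedral of order at least\/~$8$, and $X$ is the set of vertices of the corresponding regular polygon.
\end{lemma}

\begin{proof}
Assume that $S\ne1$. In each case we construct a permutation lattice~$R$, a homomorphism $f\colon R\rarrow\Z[X]$, and a central subgroup $\Pi\sub S$ of order~$\ell$ with the following properties. The image of~$f$ is the kernel of a $\Pi$-invariant linear form $\varepsilon\colon\Z[X]\rarrow\Z$ such that $\varepsilon(x)=\pm1$ and $\varepsilon(x)\equiv1\bmod\ell$ for all $x\in X$. The group $\Pi$ acts freely on~$X$ and trivially on $\ker f$.

In case~(a), let $f$ be the multiplication by $\sigma-1$ on $R=\Z[S]$, where $\sigma$ is a generator, and let $\varepsilon$ be the augmentation. In case~(b), let $\sigma$ and $\tau$ be two involutions generating~$S$. Put $R=\Z[S/\qf\sigma]\op\Z[S/\qf\tau]$ and let $f$ send a coset to the sum of its elements. Then $\varepsilon$ is the character with $\varepsilon(\sigma)=\varepsilon(\tau)=-1$, the kernel of~$f$ is a trivial module of rank one, and we take $\Pi\sub\qf{\sigma\tau}$. In case~(c), the lattice $R$ is spanned by the edges, and $f$ sends an edge to the sum of its ends. The form $\varepsilon$ takes alternating signs on the vertices, and $\ker f$ is spanned by the alternating sum of the edges. The group $\Pi$ generated by the half-turn preserves both, as the number of vertices is divisible by~$4$.

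Now $\Lambda_X=\varepsilon^{-1}(\ell\Z)$ and $\varepsilon(\Z[X]^\Pi)=\ell\Z$. So the map $R\op\Z[X]^\Pi\rarrow\Lambda_X$ taking $(r,w)$ to $f(r)+w$ is surjective. Its kernel is isomorphic to the lattice of all $r\in R$ for which $f(r)$ is $\Pi$-invariant. For such an~$r$, the map $g\mapsto gr-r$ is a homomorphism from $\Pi$ to the torsion-free group $\ker f$, so it is zero. We have obtained an exact sequence
$$
 0\rarrow R^\Pi\rarrow R\op\Z[X]^\Pi\rarrow\Lambda_X\rarrow0.
$$
The $\Pi$-invariants of a permutation lattice form a permutation lattice, with the basis of sums over the $\Pi$-orbits.
\end{proof}

\begin{lemma}\label{minimal}
The pair $(G,G)$ is not $\ell$-admissible if\/ $G$ contains one of the following groups~$B$\textup: the group $(\Z/\ell)^2$ for an odd~$\ell$, or any of the groups $Q_8$, \ $\Z/4\times\Z/2$, and $(\Z/2)^3$ for $\ell=2$.
\end{lemma}

\begin{proof}
The lattice $\mathfrak m=\Z_\ell\ot\Lambda_B$ is the maximal ideal of $\Z_\ell[B]$. Consider the permutation lattice
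$$
 N=\Z_\ell[B]^r\op\bigoplus\nolimits_{|C|=\ell}\Z_\ell[B/C].
$$
Map it onto $\mathfrak m$, sending each coset of a subgroup $C$ to the sum of its elements and choosing the free summand so as to make the map surjective. Let $N_0$ be the kernel. For a subgroup $1\ne H\sub B$, the lattice $\mathfrak m^H$ is spanned by the sums over the cosets~$Hg$. Choose $C\sub g^{-1}Hg$ of order~$\ell$. Then $Hg$ is a union of left cosets of~$C$, whose formal sum is an $H$-invariant element of~$N$. Thus $N^H\rarrow\mathfrak m^H$ is surjective for every~$H$, and so $H^1(H,N_0)=0$.

Suppose that $(G,G)$ is $\ell$-admissible. Restricting~\eqref{dual} to~$B$, we get an exact sequence $0\rarrow P'\rarrow P\rarrow\mathfrak m\op\Phi\rarrow0$ with a free module~$\Phi$. The fibered product of $P$ and $N\op\Phi$ over $\mathfrak m\op\Phi$ is an extension of $P$ by~$N_0$, and also an extension of $N\op\Phi$ by~$P'$. Both extensions split, so $N_0\op P\simeq P'\op N\op\Phi$. Hence $N_0$ is a permutation lattice.

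In particular, the coinvariants $H_0(B,N_0)$ are torsion-free, so $H_1(B,N)$ maps onto the finite group $H_1(B,\mathfrak m)=H_2(B,\Z/\ell)$. By Shapiro's lemma, $H_1(B,N)$ is generated by the images of the groups $H_1(C,N)$ with $|C|=\ell$. Therefore $H_2(B,\Z/\ell)$ is generated by the images of the groups $H_2(C,\Z/\ell)$. Dually, no nonzero class in $H^2(B,\Z/\ell)$ vanishes on all the subgroups of order~$\ell$. This is false for $(\Z/\ell)^2$ with $\ell$ odd and for $\Z/4\times\Z/2$, where one takes the cup product of the two coordinate characters. It is also false for~$Q_8$: the square of a nonzero character is nonzero, since the character does not lift to $\Z/4$, and it vanishes on the center.

Finally, let $B=(\Z/2)^3$. The identity $(1+b)+b(1+c)-(1+bc)=2b$ shows that the elements $1+c$ with $c\ne1$ generate~$\mathfrak m$, so we can take $r=0$. Then $N_0$ has rank $28-8=20$, and $N_0^B$ has rank $7-1=6$. Thus $N_0$ is a direct sum of six lattices $\Z_2[B/H]$. Our construction is invariant under $\Aut(B)$, so by the Krull--Schmidt theorem the multiplicity of $\Z_2[B/H]$ depends only on the order of~$H$. There are seven subgroups of order~$2$ and seven of order~$4$, so none of them occurs. Comparing the ranks, we find that $N_0\simeq\Z_2^4\op\Z_2[B]^2$, and the Tate cohomology group $\hat H^0(B,N_0)$ has exponent~$8$. On the other hand, both outer terms of the exact sequence
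$$
 \hat H^{-1}(B,\mathfrak m)\rarrow\hat H^0(B,N_0)\rarrow\hat H^0(B,N)
$$
are annihilated by~$2$, being equal to $H_1(B,\Z/2)$ and $(\Z/2)^7$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{groups}]
The ``if'' part follows from Lemma~\ref{resolutions}(a--b). Conversely, let $(G,G)$ be $\ell$-admissible, so that $S$ contains none of the groups listed in Lemma~\ref{minimal}. For an odd~$\ell$, an $\ell$-group without subgroups $(\Z/\ell)^2$ is cyclic.

Let $\ell=2$, and let $A$ be a maximal abelian normal subgroup of~$S$. Then $S/A$ embeds into $\Aut(A)$, and $A$ is either cyclic or a four-group. In the latter case $|S|\le8$ and $S$ is dihedral. Suppose that $A$ is cyclic and $A\ne S$. The preimage in~$S$ of a subgroup of order~$2$ in $S/A$ is a nonabelian group with a cyclic subgroup of index~$2$. Such a group is dihedral, semidihedral, generalized quaternion, or modular, and the groups of the last three kinds contain $Q_8$ or $\Z/4\times\Z/2$. So the preimage is dihedral, and the inversion is the only involution in $S/A\sub\Aut(A)$. The inversion is not a square in the abelian group $\Aut(A)$. Hence $|S/A|=2$ and $S$ is dihedral.
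\end{proof}

Theorem~\ref{main} now follows from Theorem~\ref{criterion} and Proposition~\ref{groups}.

\Section{Explicit Generators and Other Primes}

\begin{corollary}\label{explicit}
Let $L/F$ be a Galois extension of even degree in characteristic different from~$2$, and $S$ be a Sylow $2$-subgroup of its Galois group.

\textup{(i)} If $S$ is cyclic and $z\in S$ is the involution, then the group $W(L/F)$ is generated by the quadratic forms
$$
 y\longmapsto\Tr_{L/F}\bigl(x\,y\,z(y)\bigr)
$$
on the $F$-vector space~$L$, where $x\in L^*$ and $z(x)=x$.

\textup{(ii)} Let $S$ be dihedral and generated by involutions $\sigma$ and~$\tau$. Let $z$ be the involution in $\qf{\sigma\tau}$, and let $E'$ and $E''$ be the fixed fields of the four-groups $\qf{\sigma,z}$ and $\qf{\tau,z}$. Then
$$
 W(L/F)=\Tr_{E'/F}W(L/E')+\Tr_{E''/F}W(L/E'').
$$
The extensions $L/E'$ and $L/E''$ are biquadratic, so their Witt kernels are generated by the norm forms of their quadratic subextensions.
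\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{resolutions} we have $P'=\Z_\ell\ot R^\Pi$. The subgroups $H_i$ are therefore $\qf z$ in the first case, and $\qf{\sigma,z}$ and $\qf{\tau,z}$ in the second one. Every involution in~$S$ is conjugate to an element of one of the~$H_i$. It remains to apply Theorem~\ref{witt}(i), and to note that for $L=E(\sqrt u)$ the form $\qf{1,-u}$ is the norm form of $L/E$.
\end{proof}

\begin{corollary}\label{quartic}
Both conclusions of Theorem~\ref{witt} hold for any field extension of degree~$4$ in characteristic different from~$2$, and for the fixed field of a reflection in a dihedral extension of degree $2^r\ge8$.
\end{corollary}

\begin{proof}
The second case is Lemma~\ref{resolutions}(c). A $2$-subgroup of the symmetric group on four letters acts by symmetries of a square, so the first case follows by restricting the sequence~\eqref{adm} to a subgroup.
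\end{proof}

\begin{corollary}\label{allprimes}
For a finite group $G$ and a prime~$\ell$, the following conditions are equivalent.

\textup{(a)} The Sylow $\ell$-subgroups of\/ $G$ are cyclic, or $\ell=2$ and they are dihedral.

\textup{(b)} For any Galois extension $L/F$ with the group~$G$ in characteristic different from~$\ell$ and any $n\ge1$, the kernel of the map $H^n(F,\Z/\ell(n-1))\rarrow H^n(L,\Z/\ell(n-1))$ is generated by the classes $\cor_{L^H/F}(\chi\cup\beta)$, where $H\sub G$ is a subgroup, $\chi\colon H\rarrow\Z/\ell$ is a character, and $\beta\in H^{n-1}(L^H,\Z/\ell(n-1))$.

\textup{(c)} The same holds for $n=2$, that is, for the $\ell$-torsion of the relative Brauer group.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{groups} with Propositions~\ref{kernel} and~\ref{counter}.
\end{proof}

\begin{remark}
The implication (a)$\Rightarrow$(b) in the last corollary can also be read off from~\cite[Propositions~8 and~17]{Pos}. The failure of~(c) was known for $(\Z/2)^3$ from the work of Amitsur, Rowen, and Tignol~\cite{ART}, and for $(\Z/\ell)^2$ with $\ell$ odd from that of Tignol~\cite{Tig}.
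\end{remark}

\end{document}
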